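\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dxi}{d'''_{\xi}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Instability of the degenerate solitary waves of gDNLS]
{A short proof of the instability of the degenerate solitary waves of the
generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof that the solitary waves
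$Q_{\omega,c}(x-ct)e^{i\omega t}$ of the generalized derivative nonlinear
Schr\"odinger equation (gDNLS) with $1<\sigma<2$ are orbitally unstable in the
degenerate case $c=2z_0\sqrt{\omega}$. The time derivative of the classical
Lyapunov functional vanishes at every solitary wave, and this determines its
second order behavior in the degenerate direction. Only the phase and the
position are modulated, and the modulation parameters need no dynamical
estimates. The proof covers the initial data of Miao, Tang and Xu, as well as an
open set of data, and it bounds the time of escape.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized derivative nonlinear Schr\"odinger equation
\begin{equation}\label{gdnls}
iu_t+u_{xx}+i|u|^{2\sigma}u_x=0,\qquad u(0)=u_0\in H^1(\R),
\end{equation}
with $1<\sigma<2$. All function spaces are regarded as real vector spaces. We
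write $\ip{f}{g}=\Re\int_\R f\bar g\,dx$, also for the pairing of $H^{-1}$ with
$H^1$, and $\|\cdot\|$ for the $H^1$ norm.

By the local theory of Hayashi and Ozawa \cite{HO}, \eqref{gdnls} has a unique
maximal solution $u$ in
$C([0,T_{\max});H^1)\cap L^4_{\rm loc}([0,T_{\max});W^{1,\infty})$, and
$T_{\max}=\infty$ if $\|u(t)\|$ stays bounded. The flow conserves the mass, the
momentum and the energy
\[
M(u)=\tfrac12\ip{u}{u},\qquad P(u)=\tfrac12\ip{iu_x}{u},\qquad
E(u)=\tfrac12\ip{u_x}{u_x}-\tfrac1{2\sigma+2}\ip{i|u|^{2\sigma}u_x}{u}.
\]
For $4\omega>c^2$ there are solitary waves $Q_{\omega,c}(x-ct)e^{i\omega t}$
(see \cite{LSS}), where
\begin{equation}\label{Q}
\begin{aligned}
Q_{\omega,c}(x)&=\Psi_{\omega,c}(x)\exp\Big\{\frac{icx}{2}
-\frac{i}{2\sigma+2}\int_{-\infty}^x\Psi_{\omega,c}^{2\sigma}(y)\,dy\Big\},\\
\Psi_{\omega,c}^{2\sigma}(x)&=\frac{(\sigma+1)(4\omega-c^2)}
{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c}.
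\end{aligned}
\end{equation}
The profile $Q_{\omega,c}$ is a critical point of the action
$S_{\omega,c}=E+\omega M+cP$. We set $d(\omega,c)=S_{\omega,c}(Q_{\omega,c})$.

\begin{defi}
For $\alpha>0$, let $\U_\alpha$ be the set of all $u\in H^1$ such that
\[
\inf_{(y,\gamma)\in\R^2}\|u-e^{i\gamma}Q_{\omega,c}(\cdot-y)\|<\alpha .
\]
The solitary wave is \emph{orbitally stable} if for each $\alpha>0$ all
solutions starting close enough to $Q_{\omega,c}$ in $H^1$ exist and stay in
$\U_\alpha$ for all $t\ge0$. If not, it is \emph{orbitally unstable}.
\end{defi}

For $\sigma=1$ these waves are stable, by a theorem of Colin and Ohta \cite{CO}.
For $1<\sigma<2$, Liu, Simpson and Sulem \cite{LSS} applied the theory of
Grillakis, Shatah and Strauss \cite{GSS1,GSS2}. They found stability for
$c<2z_0\sqrt\omega$ and instability for $c>2z_0\sqrt\omega$, where
$z_0\in(-1,1)$ is the zero of
\begin{multline}\label{F}
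F(z;\sigma)=(\sigma-1)^2\Big(\int_0^\infty(\cosh s-z)^{-\frac1\sigma}ds\Big)^2\\
-\Big(\int_0^\infty(\cosh s-z)^{-\frac1\sigma-1}(z\cosh s-1)\,ds\Big)^2 .
\end{multline}
Uniqueness of this zero, which was checked numerically in \cite{LSS}, plays no
role below.

When $c=2z_0\sqrt\omega$ the Hessian $d''(\omega,c)$ is singular, and that
theory does not apply. For one-parameter families, such degenerate cases were
treated by Comech and Pelinovsky \cite{CP}, Ohta \cite{Ohta} and Maeda
\cite{Maeda}. Fukaya \cite{Fukaya} extended Ohta's method to \eqref{gdnls} and
obtained instability for $3/2\le\sigma<2$. The whole range $1<\sigma<2$ was
settled independently in two papers. Miao, Tang and Xu \cite{MTX} used a refined
modulation analysis and a corrected Virial quantity, in the spirit of Martel and
Merle \cite{MM}. Guo, Ning and Wu \cite{GNW} modulated along the family
\eqref{Q} and used localized Virial identities.

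To state the result, fix $\omega>0$ and $c=2z_0\sqrt\omega$, and write
$Q=Q_{\omega,c}$ and $S=S_{\omega,c}$. By Lemma \ref{lem:d} below, there is a
vector $\xi=(\xi_1,\xi_2)$, unique up to a positive factor, such that
\begin{equation}\label{xi}
d''(\omega,c)\,\xi=0,\qquad
\dxi:=\frac{d^3}{d\lambda^3}\,d(\omega+\lambda\xi_1,c+\lambda\xi_2)\Big|_{\lambda=0}<0 .
\end{equation}
Let
\[
J(u)=\xi_1M(u)+\xi_2P(u),\qquad Bu=J'(u)=\xi_1u+\xi_2\,iu_x,
\]
and
\begin{equation}\label{phi}
\varphi=\xi_1\partial_\omega Q_{\omega,c}+\xi_2\partial_cQ_{\omega,c}-aQ_x-b\,iQ,
\end{equation}
where the real numbers $a,b$ are chosen so that $\varphi$ belongs to
\[
\Sigma=\{v\in H^1:\ \ip{v}{iQ}=\ip{v}{Q_x}=0\}.
\]

\begin{theo}\label{thm}
Let $1<\sigma<2$ and $c=2z_0\sqrt\omega$, where $z_0\in(-1,1)$ and
$F(z_0;\sigma)=0$. Then the solitary wave $Q(x-ct)e^{i\omega t}$ of
\eqref{gdnls} is orbitally unstable. More precisely, there are
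$\alpha_0,\lambda_0,C_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $u_0\in H^1$ satisfies
\begin{equation}\label{data}
S(u_0)<S(Q),\qquad J(u_0)\ge J(Q),
\end{equation}
then there is $t_0\in[0,T_{\max})$ such that $t_0\le C_0/(S(Q)-S(u_0))$ and
\[
\inf_{(y,\gamma)\in\R^2}
\big\|u(t_0)-Q(\cdot-ct_0-y)e^{i\omega t_0+i\gamma}\big\|\ge\alpha_0 .
\]
\item[(ii)] Let $0<\lambda<\lambda_0$ and
\[
u_0=Q+\lambda\varphi+\widetilde\rho(\lambda)BQ,
\]
where $\widetilde\rho$ is the smooth function with $\widetilde\rho(0)=0$
determined by $J(u_0)=J(Q)$. Then \eqref{data} holds, and the conclusion of
{\rm(i)} holds with $t_0=O(\lambda^{-3})$.
\end{enumerate}
\end{theo}

\begin{rema}\label{rem}
We comment on the statement.
\begin{enumerate}
\item Instability together with (ii) is the main theorem of \cite{MTX}, apart
from the bound on $t_0$. The sign of $\xi$ in \eqref{xi} is the one fixed in
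Section 2.1 of that paper. Our $J$ is the functional which defines
$\widetilde\rho$ there and is used throughout the proof; the introduction of
\cite{MTX} prints $\omega,c$ in place of $\xi_1,\xi_2$ in its definition.
\item The data \eqref{data} include an open neighborhood of the ray
$\{\mu Q:\mu>1\}$. Indeed, $J(Q)>0$ by Lemma \ref{lem:d}, so
$J(\mu Q)=\mu^2J(Q)>J(Q)$. Also $S'(Q)=0$ shows that $S(\mu Q)$ is a positive
multiple of $\mu^2-\mu^{2\sigma+2}/(\sigma+1)$, which decreases for $\mu>1$.
\item It is stated in \cite{Fukaya,MTX} that $E$ is not of class $C^3$ on $H^1$
when $\sigma<3/2$, and this is the reason for the restriction in \cite{Fukaya}.
In fact $E$ is $C^3$ for every $\sigma>1$; see \eqref{C2}.
\end{enumerate}
\end{rema}

We now describe the proof. A phase rotation and a translation move a solution
near the orbit of $Q$ to a curve $v(t)$ in $\Sigma$. The bounded quantity
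$\ip{iv}{\varphi}$ then satisfies an exact identity
\[
\frac{d}{dt}\ip{iv}{\varphi}=\Phi(v),
\]
where $\Phi$ is a $C^2$ function near $Q$ with $\Phi'(Q)=-J'(Q)$. This is the
Lyapunov functional of \cite{GSS1,Ohta}, in the form used by Fukaya
\cite{Fukaya}, whose work is the closest to ours. Its sign is found there by a
four-parameter decomposition of the solution and by computing $\Phi''$ from
$S'''$ and the second derivatives of the modulation parameters. We replace this
by two observations.

\begin{enumerate}
\item The function $\Phi$ vanishes at every nearby solitary wave. Hence
$\Phi+J$, which has a critical point at $Q$, coincides with $J$ on a curve of
solitary waves tangent to $\varphi$. Its second derivative in the direction
$\varphi$ is therefore $\dxi<0$.
\item No other direction matters. A sequence in $\Sigma$ with $S\le S(Q)$, on
which $J$ equals $J(Q)$ to first order, can approach $Q$ only tangentially to
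$\varphi$.
\end{enumerate}
Together they give $\Phi(v)\le-\kappa\|v-Q\|^2$ for all $v\in\Sigma$ near $Q$
satisfying \eqref{data}, and the theorem follows by integrating in time. The use
of the branch of solitary waves to shorten Taylor expansions goes back to Maeda
\cite{Maeda}, who also modulates the frequency. Besides the local theory and the
formula \eqref{Q}, the only result we quote is Sturm's oscillation theorem. In
particular, we prove \eqref{xi} and the required spectral information.

Section \ref{sec:pre} contains these two preliminary facts and the standard
choice of phase and position. The Virial identity and the sign of $\Phi$ are
established in Section \ref{sec:vir}, and Theorem \ref{thm} is proved in Section
\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Equation \eqref{gdnls} reads $iu_t=E'(u)$, and
\[
E'(u)=-u_{xx}-i|u|^{2\sigma}u_x,\qquad M'(u)=u,\qquad P'(u)=iu_x .
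\]
Since $2\sigma>2$, the function $z\mapsto|z|^{2\sigma}$ is $C^2$ on
$\mathbb C=\R^2$. Its derivatives up to order two are uniformly continuous on
bounded sets, so $u\mapsto|u|^{2\sigma}$ is a $C^2$ map of $L^\infty$ into
itself. As $H^1\subset L^\infty$ and $(f,u)\mapsto fu_x$ is bounded and bilinear
from $L^\infty\times H^1$ to $L^2$, we obtain
\begin{equation}\label{C2}
E'\in C^2(H^1,H^{-1}).
\end{equation}

\subsection{The solitary waves and the function $d(\omega,c)$}

By \eqref{Q}, the map $(\omega,c)\mapsto Q_{\omega,c}\in H^1$ is smooth, and $Q$
and $\varphi$ are Schwartz functions. For any $4\omega>c^2$, put
\[
k(r)=\frac c2-\frac{r^{2\sigma}}{2\sigma+2},\qquad
W(r)=\frac{r^2}{2}\big(\omega-k(r)^2\big).
\]
Then $Q_{\omega,c}=\Psi e^{i\theta}$ with $\theta_x=k(\Psi)$. The function
$\Psi=\Psi_{\omega,c}$ is even and positive, and $\Psi_x<0$ for $x>0$. With
$z=c/(2\sqrt\omega)$ and $s=\sigma\sqrt{4\omega-c^2}\,x$, formula \eqref{Q} gives
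\begin{equation}\label{ode}
k(\Psi)=\sqrt\omega\,\frac{z\cosh s-1}{\cosh s-z},\qquad
\Psi_x^2=2W(\Psi),\qquad \Psi_{xx}=W'(\Psi).
\end{equation}
In particular $|\Psi_x|+|Q_x|\le C\Psi$. Since $\Psi$ is not constant, $iQ$ and
$Q_x$ are linearly independent over $\R$, and so are $Q$ and $iQ_x$.

The fact that $\dxi\ne0$ is due to Fukaya \cite[Lemma 1]{Fukaya}. The identity
\eqref{wave} below comes from the computations of \cite{LSS}, and the relation
between $P(Q)$ and $M(Q)$ appears in \cite{GNW}. We give a short derivation of
all three.

\begin{lemm}\label{lem:d}
If $c=2z_0\sqrt\omega$, then $\ker d''(\omega,c)$ is spanned by $\xi=(\nu,1)$
for some $\nu\in\{\sqrt\omega,-\sqrt\omega\}$. For this vector,
\[
\dxi=-\frac{(\sigma-1)M(Q)}{\sigma(2\nu+c)},\qquad J(Q)=\sigma\nu M(Q).
\]
Consequently one of $\pm\xi$ satisfies \eqref{xi}, and for that choice $J(Q)>0$.
\end{lemm}

\begin{proof}
On the region $4\omega>c^2$, let
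\[
m=M(Q_{\omega,c})=\int_0^\infty\Psi^2\,dx,\qquad
p=P(Q_{\omega,c})=-\int_0^\infty k(\Psi)\Psi^2\,dx .
\]
Since $S'_{\omega,c}(Q_{\omega,c})=0$, we have $\nabla d=(m,p)$, and so
$m_c=p_\omega$. The scaling
$\Psi_{\mu^2\omega,\mu c}(x)=\mu^{1/(2\sigma)}\Psi_{\omega,c}(\mu x)$ yields
\begin{equation}\label{euler}
2\omega m_\omega+cm_c=\frac{1-\sigma}{\sigma}\,m,\qquad
2\omega p_\omega+cp_c=\frac1\sigma\,p .
\end{equation}
Next, by \eqref{ode}, the substitution $r=\Psi(x)$ gives
\[
m=\int_0^{\Psi(0)}\frac{r\,dr}{\sqrt{\omega-k(r)^2}},\qquad
\sqrt\omega\,m+p=\int_0^{\Psi(0)}
\Big(\frac{\sqrt\omega-k(r)}{\sqrt\omega+k(r)}\Big)^{1/2}r\,dr ,
\]
where $\Psi(0)^{2\sigma}=(\sigma+1)(2\sqrt\omega+c)$. The vector field
$\sqrt\omega\,\partial_\omega-\partial_c$ annihilates $\Psi(0)$ and
$\sqrt\omega+k(r)$, so it moves neither the endpoint nor the singular factor. It
maps $\sqrt\omega-k(r)$ to $1$. Applying it to the second formula, we get
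\[
\tfrac12m+\omega m_\omega-\sqrt\omega\,m_c+\sqrt\omega\,p_\omega-p_c=\tfrac12m,
\]
that is,
\begin{equation}\label{wave}
p_c=\omega m_\omega .
\end{equation}

Let $\nu$ be one of the two functions $\pm\sqrt\omega$, and let $\xi=(\nu,1)$
and $D=\nu\partial_\omega+\partial_c$. By \eqref{wave},
$d''\xi=(Dm,Dp)=(1,\nu)\,Dm$. Adding $\nu$ times the first identity in
\eqref{euler} to the second gives
$\sigma\nu(2\nu+c)Dm=p-(\sigma-1)\nu m$. Hence, on the whole region,
\begin{equation}\label{hess}
d''(\xi,\xi)=2\nu\,Dm=\frac{2\big(p-(\sigma-1)\nu m\big)}{\sigma(2\nu+c)} .
\end{equation}

By \eqref{F} and \eqref{ode}, the equation $F(z;\sigma)=0$ says precisely that
$p^2=(\sigma-1)^2\omega m^2$. We may thus choose the sign of $\nu$ so that
$p=(\sigma-1)\nu m$ at the given point. At that point
$J(Q)=\nu m+p=\sigma\nu m$, $Dm=Dp=0$ and $d''\xi=0$, while $d''\ne0$ by
\eqref{euler}. Finally, apply $D$ to \eqref{hess} and evaluate at that point.
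The left side gives $\dxi+2d''(D\xi,\xi)=\dxi$. Since $D\nu=\frac12$, the right
side gives $-(\sigma-1)m/(\sigma(2\nu+c))$. The last assertion follows because
$2\nu+c$ has the sign of $\nu$.
\end{proof}

From now on $c=2z_0\sqrt\omega$, and $\xi$ satisfies \eqref{xi}. With $a,b$ as
in \eqref{phi}, define for small $\lambda$
\[
q(\lambda)=e^{-ib\lambda}Q_{\omega+\lambda\xi_1,c+\lambda\xi_2}(\cdot-a\lambda),
\qquad f(\lambda)=d(\omega+\lambda\xi_1,c+\lambda\xi_2).
\]
Then $q$ is a smooth curve in $H^1$ with $q(0)=Q$ and $q'(0)=\varphi$, and
\begin{equation}\label{curve}
(S+\lambda J)'(q(\lambda))=0,\qquad (S+\lambda J)(q(\lambda))=f(\lambda),\qquad
J(q(\lambda))=f'(\lambda).
\end{equation}
Moreover $f''(0)=0$ and $f'''(0)=\dxi$. Let $L=S''(Q)$. We differentiate the
first identity in \eqref{curve}, and the identity
$(M,P)(q(\lambda))=\nabla d(\omega+\lambda\xi_1,c+\lambda\xi_2)$, at
$\lambda=0$. This gives
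\begin{equation}\label{null}
L\varphi=-BQ,\qquad \ip{Q}{\varphi}=\ip{iQ_x}{\varphi}=0 .
\end{equation}
In particular $\ip{L\varphi}{\varphi}=0$, and $\varphi\neq0$ because $BQ\ne0$.

\subsection{The null direction of the linearized operator}

The formula \eqref{sos} below is due to \cite{LSS}; see also \cite{FH}. The
passage to a weak limit is the usual one in proofs of coercivity, as in
\cite{Wei}.

\begin{lemm}\label{lem:L}
Let $h_n\in\Sigma$ satisfy $\|h_n\|=1$, $\ip{BQ}{h_n}\to0$ and
$\limsup\ip{Lh_n}{h_n}\le0$. Then a subsequence converges in $H^1$ to a nonzero
multiple of $\varphi$.
\end{lemm}

\begin{proof}
\emph{Step 1. A subspace of $\Sigma$ on which $\ip{Lh}{h}\le0$ has dimension at
most one.} Completing the square, we have
\[
S(u)=\int\tfrac12\big|u_x-ik(|u|)u\big|^2+W(|u|)\,dx .
\]
Let $\eta,\zeta\in C_c^\infty(\R)$ be real. For small $\tau$, take
$u=re^{i(\theta+\tau\zeta/\Psi)}$ with $r=\Psi+\tau\eta>0$, so that
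\[
|u_x-ik(r)u|^2=r_x^2+r^2\big(\tau(\zeta/\Psi)_x+k(\Psi)-k(r)\big)^2 .
\]
Differentiate $S(u)$ twice at $\tau=0$. Since $S'(Q)=0$, we find for
$h=e^{i\theta}(\eta+i\zeta)$ that
\begin{equation}\label{sos}
\ip{Lh}{h}=\ip{L_+\eta}{\eta}
+\int\Psi^2\big((\zeta/\Psi)_x-k'(\Psi)\eta\big)^2dx,\qquad
L_+=-\partial_x^2+W''(\Psi).
\end{equation}
As $\Psi_x/\Psi$ and $\Psi k'(\Psi)$ are bounded, this extends by density to all
$h\in H^1$.

The potential of $L_+$ tends to $\omega-c^2/4>0$ at infinity. By Sturm's
oscillation theorem (see \cite[Chapter 9]{Teschl}), the spectrum below this
limit consists of simple eigenvalues, and the $n$-th eigenfunction has exactly
$n-1$ zeros. Now $L_+\Psi_x=0$ by \eqref{ode}, and $\Psi_x$ has one zero, so $0$
is the second eigenvalue. Let $\chi$ be the first eigenfunction. If
$\ip{\eta}{\chi}=0$, then $\ip{L_+\eta}{\eta}\ge0$, with equality only for
$\eta\in\R\Psi_x$.

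A subspace of $\Sigma$ of dimension at least two contains some $h\ne0$ with
$\ip{\eta}{\chi}=0$. If $\ip{Lh}{h}\le0$, then both terms in \eqref{sos} vanish.
Thus $\eta=s_1\Psi_x$ and $\zeta=(s_1k(\Psi)+s_2)\Psi$ with $s_1,s_2\in\R$. This
means that $h=s_1Q_x+s_2\,iQ$, which is impossible for
$h\in\Sigma\setminus\{0\}$.

\emph{Step 2. Compactness.} Write $L=L_0+K$, where
\[
L_0=-\partial_x^2+ic\partial_x+\omega,\qquad
Kh=-i\Psi^{2\sigma}h_x-2i\sigma\Psi^{2\sigma-2}\Re(\bar Qh)\,Q_x .
\]
Since $4\omega>c^2$, the form $\ip{L_0h}{h}$ is equivalent to $\|h\|^2$. Also
$|Kh|\le C\Psi^{2\sigma}(|h|+|h_x|)$. Pass to a subsequence with
$h_n\rightharpoonup h\in\Sigma$ weakly in $H^1$. Then
$\Psi^{2\sigma}(h_n-h)\to0$ in $L^2$, so $\ip{Kh_n}{h_n}\to\ip{Kh}{h}$.
Therefore
\begin{equation}\label{split}
\ip{Lh}{h}+\limsup\ip{L_0(h_n-h)}{h_n-h}=\limsup\ip{Lh_n}{h_n}\le0 .
\end{equation}
In particular $\ip{Lh}{h}\le0$. By \eqref{null} we also have
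$\ip{L\varphi}{h}=-\ip{BQ}{h}=0$ and $\ip{L\varphi}{\varphi}=0$, so $L$ is
nonpositive on the span of $h$ and $\varphi$. By Step 1, $h\in\R\varphi$. Then
$\ip{Lh}{h}=0$, and \eqref{split} shows that $h_n\to h$ in $H^1$. In particular
$h\neq0$.
\end{proof}

\subsection{Modulation of the phase and the position}

For $g=(\gamma,y)$ write $T_gu=e^{i\gamma}u(\cdot+y)$. Note that $Q\in\Sigma$.
The next lemma is standard; compare \cite[Section 3]{GSS1}.

\begin{lemm}\label{lem:mod}
There are $\alpha_1,C_1>0$ with the following property. If
$0<\alpha\le\alpha_1$ and a solution $u$ of \eqref{gdnls} lies in $\U_\alpha$
for $t\in[0,T)$, then there is a $C^1$ map $g=(\gamma,y):[0,T)\to\R^2$ such that
$v(t)=T_{g(t)}u(t)$ satisfies
\begin{equation}\label{v}
v(t)\in\Sigma,\qquad\|v(t)-Q\|<C_1\alpha .
\end{equation}
\end{lemm}

\begin{proof}
Let $G=(\R/2\pi\Z)\times\R$. The map
$(g,w)\mapsto(\ip{w}{T_{-g}iQ},\ip{w}{T_{-g}Q_x})$ is smooth on
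$G\times H^{-1}$ and vanishes at $(0,Q)$. Its derivative in $g$ at that point is
the Gram matrix of $iQ$ and $Q_x$, which is invertible. By the implicit function
theorem, for $w$ near $Q$ it has exactly one zero $g=\Gamma(w)$ in a fixed
neighborhood $V$ of $0$, and $\Gamma$ is smooth with $\Gamma(Q)=0$. For $w$ near
$Q$ in $H^1$ we thus have $T_{\Gamma(w)}w\in\Sigma$ and
$\|T_{\Gamma(w)}w-Q\|\le C_1\|w-Q\|$. This provides $g(t)\in G$ satisfying
\eqref{v} for each $t$.

If $\alpha_1$ is small, $g(t)$ is unique. Indeed, if $v$ and $T_gv$ both satisfy
\eqref{v}, then $\|T_gQ-Q\|<2C_1\alpha$. This forces $g\in V$, and so
$g=\Gamma(v)=0$. By uniqueness, $g(t)=g(t_1)+\Gamma(T_{g(t_1)}u(t))$ for $t$
near any given $t_1$. Since $u\in C^1([0,T);H^{-1})$, the map $g$ is $C^1$, and
we lift it to $\R^2$.
\end{proof}

\section{The Virial identity and the monotonicity formula}\label{sec:vir}

For $v$ near $Q$ in $H^1$, define
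\[
Y(v)=\varphi+\mu_1(v)Q+\mu_2(v)\,iQ_x,
\]
where the real coefficients are determined by
\begin{equation}\label{Y}
\ip{v}{Y(v)}=\ip{iv_x}{Y(v)}=0 .
\end{equation}
At $v=Q$ the matrix of this linear system is the Gram matrix of $Q$ and $iQ_x$.
Hence $Y$ is well defined and smooth near $Q$, and $Y(Q)=\varphi$ by
\eqref{null}. By \eqref{C2}, the function
\[
\Phi(v)=\ip{E'(v)}{Y(v)}
\]
is $C^2$ near $Q$.

\begin{lemm}\label{lem:vir}
If $\alpha$ is small enough, the function $v(t)$ of Lemma \ref{lem:mod}
satisfies
\[
\frac{d}{dt}\ip{iv(t)}{\varphi}=\Phi(v(t)).
\]
\end{lemm}

\begin{proof}
We have $iv_t=E'(v)-\dot\gamma\,v+\dot y\,iv_x$ in $H^{-1}$. Since
$v(t)\in\Sigma$ for all $t$, we also have $\ip{iv_t}{Q}=\ip{iv_t}{iQ_x}=0$.
Therefore $\ip{iv_t}{\varphi}=\ip{iv_t}{Y(v)}$, and this equals $\Phi(v)$ by
\eqref{Y}.
\end{proof}

\begin{lemm}\label{lem:R}
We have $\Phi(Q)=0$, and the function $R=\Phi+J$ satisfies
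\[
R'(Q)=0,\qquad R''(Q)(\varphi,\varphi)=\dxi<0 .
\]
\end{lemm}

\begin{proof}
By \eqref{Y}, for every $\lambda$ we may write
\[
\Phi(v)=\ip{(S+\lambda J)'(v)}{Y(v)} .
\]
Take $\lambda=0$ and differentiate at $v=Q$. Since $S'(Q)=0$, we get
$\Phi'(Q)=L\varphi=-J'(Q)$, so $R'(Q)=0$. Next take $v=q(\lambda)$. By
\eqref{curve}, $\Phi(q(\lambda))=0$, and so $R(q(\lambda))=f'(\lambda)$.
Differentiating twice at $\lambda=0$ and using $R'(Q)=0$, we obtain
$R''(Q)(\varphi,\varphi)=f'''(0)=\dxi$.
\end{proof}

\begin{prop}\label{prop}
There are $\delta,\kappa>0$ such that
\[
\Phi(v)\le-\kappa\|v-Q\|^2
\]
whenever $v\in\Sigma$, $\|v-Q\|<\delta$, $S(v)\le S(Q)$ and $J(v)\ge J(Q)$.
\end{prop}

\begin{proof}
If not, there are $v_n=Q+\delta_nh_n$ with $h_n\in\Sigma$, $\|h_n\|=1$ and
$0<\delta_n\to0$, such that
\[
S(v_n)\le S(Q),\qquad J(v_n)\ge J(Q),\qquad \Phi(v_n)>-\delta_n^2/n .
\]
Since $S'(Q)=0$, the first inequality gives $\limsup\ip{Lh_n}{h_n}\le0$. By
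Lemma \ref{lem:R} and Taylor's formula,
\begin{equation}\label{taylor}
\Phi(v_n)+\big(J(v_n)-J(Q)\big)
=\tfrac12\delta_n^2\,R''(Q)(h_n,h_n)+o(\delta_n^2).
\end{equation}
The other two inequalities now imply that
\[
\liminf R''(Q)(h_n,h_n)\ge0\qquad\text{and}\qquad
0\le J(v_n)-J(Q)\le C\delta_n^2 .
\]
As $J(v_n)-J(Q)=\delta_n\ip{BQ}{h_n}+O(\delta_n^2)$, it follows that
$\ip{BQ}{h_n}\to0$. By Lemma \ref{lem:L}, along a subsequence $h_n\to s\varphi$
in $H^1$ with $s\ne0$. Then $R''(Q)(h_n,h_n)\to s^2\dxi<0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\emph{Step 1. Escape from the tube.} Take $\delta$ and $\kappa$ from Proposition
\ref{prop}. After decreasing $\delta$, we have
$|S(v)-S(Q)|\le C_2\|v-Q\|^2$ for $\|v-Q\|<\delta$. Choose $\alpha_0>0$ so small
that $C_1\alpha_0\le\delta$ and Lemmas \ref{lem:mod} and \ref{lem:vir} apply
with $\alpha=\alpha_0$.

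Let $u_0$ satisfy \eqref{data}, and suppose that $u(t)\in\U_{\alpha_0}$ for
$t\in[0,T)$. The conservation laws give $S(v(t))=S(u_0)$ and $J(v(t))=J(u_0)$.
By Lemma \ref{lem:vir} and Proposition \ref{prop},
\[
\frac{d}{dt}\ip{iv(t)}{\varphi}\le-\kappa\|v(t)-Q\|^2
\le-\frac{\kappa}{C_2}\big(S(Q)-S(u_0)\big)<0 .
\]
On the other hand, $|\ip{iv(t)}{\varphi}|\le(\|Q\|+\delta)\|\varphi\|$.
Integrating in time, we get
\[
T\le\frac{C_0}{S(Q)-S(u_0)},\qquad
C_0=\frac{2C_2(\|Q\|+\delta)\|\varphi\|}{\kappa}.
\]
A solution which stays in $\U_{\alpha_0}$ on $[0,T_{\max})$ is bounded in $H^1$,
hence global, and this has just been excluded. So there is a first time
$t_0<T_{\max}$ with $u(t_0)\notin\U_{\alpha_0}$, and it obeys the same bound as
$T$. This proves (i).

\smallskip
\emph{Step 2. The initial data.} At $(\lambda,\rho)=(0,0)$, the smooth function
$J(Q+\lambda\varphi+\rho BQ)$ has $\rho$-derivative $\ip{BQ}{BQ}>0$ and
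$\lambda$-derivative $\ip{BQ}{\varphi}=0$. The implicit function theorem
therefore defines $\widetilde\rho$, and $\widetilde\rho(\lambda)=O(\lambda^2)$.
Hence the data in (ii) satisfy $\|u_0-q(\lambda)\|=O(\lambda^2)$. As in
\cite{Maeda}, we expand the action around $q(\lambda)$, which is a critical
point of $S+\lambda J$. By \eqref{curve} and $J(u_0)=J(Q)=f'(0)$,
\begin{align*}
S(u_0)&=(S+\lambda J)(u_0)-\lambda f'(0)
=f(\lambda)-\lambda f'(0)+O(\lambda^4)\\
&=S(Q)+\tfrac16\dxi\,\lambda^3+O(\lambda^4).
\end{align*}

\smallskip
\emph{Step 3. Conclusion.} Since $\dxi<0$, there is $\lambda_0>0$ such that
$S(Q)-S(u_0)\ge\frac1{12}|\dxi|\lambda^3$ for $0<\lambda<\lambda_0$. Thus
\eqref{data} holds, and Step 1 gives (ii). Finally, $u_0\to Q$ in $H^1$ as
$\lambda\to0$, while $\alpha_0$ does not depend on $\lambda$. So the solitary
wave is orbitally unstable. \qed

\end{document}
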